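\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand\E{\mathbb E}
\newcommand\mbf{\mathbf}
\newcommand\mcal{\mathcal}
\newcommand\PP{\Phi^{(2)}_N}

\title{Second-order freeness over the diagonal for random matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study independent random matrices with independent entries and arbitrary bounded profiles of variance and pseudo-variance, jointly with arbitrary bounded deterministic matrices. Their global fluctuations are Gaussian and obey operator-valued versions of the Mingo--Speicher spoke formula and of the Leibniz rule. They are second-order free over the diagonal if and only if their matrices of third moments tend to zero in trace norm, a condition that every Wigner matrix satisfies. This removes three assumptions from a theorem of Male: permutation invariance, null pseudo-variance and asymptotically scalar diagonals. We deduce the second-order Stieltjes transform of $X+Y$ for a deterministic Hermitian matrix $Y$ that need not be diagonal.
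\end{abstract}

Primary 60B20, 46L54; secondary 60F05. Keywords: second-order freeness, amalgamation, variance profile, deformed Wigner matrices.

\tableofcontents

\section*{Introduction}

\begin{definition}
A \emph{Wigner family} is a finite collection $\mbf X$ of sequences of $N\times N$ random matrices, closed under transpose and adjoint, with the following properties. The entries are centered, the vectors $(X(i,j),X(j,i))_{X\in\mbf X}$, $i\le j$, are independent, and
$$\sup_{N,i,j}\E|\sqrt N X(i,j)|^p<\infty\qquad\text{for all }p\ge1,\ X\in\mbf X.$$
A \emph{Wigner matrix} is a Hermitian member $X=(x_{ij}/\sqrt N)$ of such a family for which the $x_{ij}$, $i<j$, share one law and the $x_{ii}$ share one law, neither depending on $N$. Its \emph{pseudo-variance} is $\theta=\E x_{12}^2$. We identify it with the family $\{X,X^t\}$.
\end{definition}

The laws of the entries of a Wigner family may depend on $i,j$ and $N$. The definition covers variance profiles, non-Hermitian and elliptic matrices, and rectangular matrices padded with zeros.

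Let $\Delta(A)$ be the diagonal part of a matrix $A$. Shlyakhtenko \cite{Shl} found that freeness with respect to $\Delta$ describes Gaussian matrices with a variance profile at first order, and \cite{ACDGM} proves the same for permutation invariant matrices. At second order one asks for a rule that computes
$$\PP(a,b)=\E[Z(a)Z(b)],\qquad Z(a)=\Tr a-\E\Tr a .$$
For Gaussian invariant ensembles the rule is the spoke formula of Mingo and Speicher \cite{MS06}, with the reversed spokes of Redelmeier \cite{Red} in the real case. It fails for general Wigner matrices.

Male \cite[Theorem 2.10]{Male} showed that it is restored by centering with $\Delta$ instead of the trace. In the limit, cyclically alternating products of $\Delta$-centered elements satisfy
\begin{equation}\label{scalar}
\Phi^{(2)}\big(a_1\cdots a_n,(b_1\cdots b_n)^*\big)=\sum_{s\in\mathbb Z/n}\ \prod_{r=1}^n\Phi(a_rb_{r+s}^*),
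\end{equation}
where $\Phi$ is the limiting normalized trace. Orthogonality relations and a Leibniz rule complete the description. The theorem assumes that the Wigner matrices are permutation invariant with $\theta=0$, and that all diagonals built from the deterministic matrices are asymptotically scalar. The last assumption excludes non-trivial diagonal deformations. That paper asks for a framework that also contains the diagonally deformed models of \cite{JL,DF}, and for the fluctuations of $X+Y$ when $Y$ is not diagonal.

Several works treat these fluctuations without a freeness rule. Male, Mingo, P\'ech\'e and Speicher \cite{MMPS} express the covariance of ordinary polynomials in permutation invariant Wigner matrices and deterministic matrices as a sum over annular pairings. Regular functions of one Wigner matrix, multiplied by deterministic matrices, are studied in \cite{CES,Rek}. Bao and Mu\~noz George \cite{BM} bound higher cumulants, more sharply than we do, for identically distributed, conjugation invariant entries with vanishing odd cumulants. Resolvents of polynomials in a Wigner matrix and a diagonal matrix are treated in \cite{BCDF}, one matrix with a variance profile in \cite{AZ}, and block Gaussian matrices in \cite{DMB}. Erd\H{o}s and Lee \cite{EL} prove a central limit theorem for correlated matrices at mesoscopic scales, where the variance is universal.

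We prove a freeness rule for all Wigner families and all bounded deterministic matrices. Each number $\Phi(ab^*)$ in \eqref{scalar} is replaced by the operator $d\mapsto\E\Delta(adb^*)$ on diagonal matrices, and the product by the trace of the composition. This formula always holds, once reversed spokes are included. The Leibniz rule holds on the whole algebra, as anticipated in the last remark of \cite{Male}. Only one orthogonality relation can fail, and we determine exactly when it does (Theorem \ref{main}). We also obtain the covariance of resolvents of $X+Y$ (Theorem \ref{stieltjes}). As in \cite{Male}, we assume moments of all orders and work at the global scale.

The spaces $E_n$ and the division into three rules come from \cite{Male}. Diagonalizing fluctuations by cyclic Wick products is an idea of \cite{MS06,KMS}, and the use of graph sums follows \cite{MS12,MMPS}. Our estimates on these sums allow arbitrary bounded weights, which is why we need no invariance and no regularity of the profiles.

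\section{Preliminaries}

Every matrix stands for a sequence indexed by $N$. We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, all unnormalized. We set $\tr=\frac1N\Tr$ and $\Phi_N=\E\tr$. The entrywise product and conjugate are $A\circ B$ and $\bar A$, and $E_{ij}$ are the matrix units.

The notation $\xi\prec t_N$ means that $\|\xi\|_{L^p}\le C_{p,\varepsilon}N^\varepsilon t_N$ for all $p<\infty$ and $\varepsilon>0$, uniformly in any matrix indices. It is stable under products, and under maxima over polynomially many indices. We use two equivalence relations:
$$a\equiv b\ \text{ if }\ \|a-b\|_2\prec1,\qquad\qquad a\simeq b\ \text{ if }\ Z(a-b)\prec N^{-1/2}.$$

Fix independent Wigner families $\mbf X_1,\dots,\mbf X_L$. Their union $\mbf X$ is a Wigner family. Let $\mbf X_0=\mcal B$ be the algebra of \emph{all} deterministic sequences bounded in operator norm.

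\begin{definition}
\begin{enumerate}
\item The algebra $\mcal A$ of \emph{$\Delta$-polynomials} is the smallest algebra that contains $\mbf X\cup\mcal B$ and is stable under $\Delta$. We set $\mcal D=\Delta(\mcal A)$, an algebra of random diagonal matrices.
\item For $0\le\ell\le L$, the algebra $\mcal A_\ell$ is generated by $\mbf X_\ell$ and $\mcal D$. For $\ell\ge1$, the \emph{marginal algebra} $\mcal P_\ell$ is generated by $\mbf X_\ell$ and $\Delta(\mcal B)$.
\item A tuple $(a_1,\dots,a_n)$ with labels $\ell_1,\dots,\ell_n$ is \emph{reduced} if $a_r\in\mcal A_{\ell_r}$, $\Delta(a_r)=0$ and consecutive labels differ. It is \emph{cyclically reduced} if also $\ell_n\ne\ell_1$.
\item For $n\ge2$, $E_n$ is spanned by the products of cyclically reduced $n$-tuples. The space $E_1$ is the smallest one that contains, for each $0\le\ell\le L$, the algebra generated by $\mbf X_\ell$ and $\Delta(E_1)$.
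\end{enumerate}
\end{definition}

\begin{definition}
The \emph{kernel} of two random matrices is $K(a,b)=\E[a\circ\bar b]$. It is the matrix of the map $d\mapsto\E\Delta(adb^*)$ on deterministic diagonal matrices. For two $n$-tuples, set
$$\mcal S(\mbf a,\mbf b)=\Tr\big[K(a_1,b_1)\cdots K(a_n,b_n)\big].$$
The $2n$ \emph{dihedral images} of $\mbf b$ are the $n$ rotations of $(b_1,\dots,b_n)$ and the $n$ rotations of $(b_n^t,\dots,b_1^t)$, counted with multiplicity.
\end{definition}

Let $|K|_\infty$ be the largest modulus of an entry of $K$, and $|K|_\Sigma$ the largest absolute row or column sum. We shall use the elementary bounds $|K(a,b)|_\Sigma\le\E[\|a\|\|b\|]$, $|K|_\Sigma\le N|K|_\infty$ and
\begin{equation}\label{trbound}
|\Tr(K_1\cdots K_n)|\le N|K_r|_\infty\prod_{s\ne r}|K_s|_\Sigma\qquad(1\le r\le n).
\end{equation}

\section{Statements of the results}

\begin{definition}\label{free}
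The collections $\mbf X_1,\dots,\mbf X_L,\mcal B$ are \emph{asymptotically second-order free over the diagonal} if $\Phi_N(|\Delta(a_1\cdots a_n)|^2)\to0$ for every reduced tuple and the following rules hold.
\begin{enumerate}
\item[(i)] \emph{Orthogonality.} $\PP(a,b^*)\to0$ if $a\in E_n$, $b\in E_{n'}$ with $n\ne n'$, and also if $a\in\mcal P_\ell$, $b\in\mcal P_{\ell'}$ with $\ell\ne\ell'$.
\item[(ii)] \emph{Spoke formula.} For cyclically reduced $n$-tuples $\mbf a,\mbf b$,
$$\PP\big(a_1\cdots a_n,(b_1\cdots b_n)^*\big)=\sum_{\mbf c}\Tr\big[K(a_1,c_1)\cdots K(a_n,c_n)\big]+o(1),$$
where $\mbf c$ runs over the dihedral images of $\mbf b$ with the same sequence of labels as $\mbf a$.
\item[(iii)] \emph{Leibniz rule.} For all $a,b,c\in\mcal A$,
$$\PP\big(\Delta(a)\Delta(b),c\big)=\PP\big(a\,\E[\Delta(b)],c\big)+\PP\big(\E[\Delta(a)]\,b,c\big)+o(1).$$
\end{enumerate}
\end{definition}

The size of the third moments is measured by
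$$\mu_N=\max_{1\le\ell\le L}\ \max_{X,X',X''\in\mbf X_\ell}\big\|\E[X\circ X'\circ X'']\big\|_1 .$$
This sequence is always bounded, since $\|\cdot\|_1\le\sqrt N\|\cdot\|_2$.

\begin{theorem}\label{main}
Let $\mbf X_1,\dots,\mbf X_L$ be any independent Wigner families, and let $\varepsilon>0$.
\begin{enumerate}
\item The variables $Z(a)$, $a\in\mcal A$, have bounded covariances. Their joint cumulants of each order $n\ge3$ are $O(N^{-1/2+\varepsilon})$.
\item Every $a\in\mcal A$ satisfies $a\simeq a'$ for some $a'\in\sum_\ell\mcal P_\ell+\sum_{n\ge2}E_n$.
\item All the conditions of Definition \ref{free} hold with error $O(N^{-1/2+\varepsilon})$, except possibly the orthogonality of $E_1$ and $E_2$. For that one the error is $O(\mu_N+N^{-1/2+\varepsilon})$.
\item The collections $\mbf X_1,\dots,\mbf X_L,\mcal B$ are asymptotically second-order free over the diagonal if and only if $\mu_N\to0$.
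\end{enumerate}
For Wigner matrices, $\mu_N=O(N^{-1/2}\log N)$.
\end{theorem}

By item 2, the rules reduce every covariance to kernels and to covariances within single marginal algebras.

\begin{example}
If the vectors in the definition of a Wigner family have symmetric laws, then $\mu_N=0$ whatever the profiles. In the other direction, let $N$ run over powers of $2$ and let $H$ be the symmetric Hadamard matrix of Sylvester. Let $X_0$ be a real Wigner matrix whose normalized entries all have third moment $m_3\ne0$. Then $X=H\circ X_0$ has the same second and fourth moments as $X_0$, but $\mu_N=|m_3|$, so orthogonality fails.
\end{example}

\begin{example}
Let $X_1,X_2$ be independent GUE matrices and $P$ a diagonal projection with $\tr P\to\frac12$. Take $a_r=b_r=P(X_r-\Delta(X_r))P$. Rule (ii) gives the limiting variance $\frac14$ for $\Tr(a_1a_2)$, whereas \eqref{scalar} would give $\frac1{16}$. The scalar formula therefore cannot survive in our generality.
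\end{example}

To pass to the limit, consider independent Wigner matrices and a collection $\mbf Y$ of deterministic matrices closed under adjoint. The hypotheses of \cite{Male} are the following.
\begin{enumerate}
\item[(H1)] For each Wigner matrix, $x_{12}$ and $\bar x_{12}$ have the same law.
\item[(H2)] All pseudo-variances vanish.
\item[(H3)] $\mbf Y\subset\mcal B$.
\item[(H4)] $\tr q(\mbf Y)$ converges for every $\Delta$-polynomial $q$ in $\mbf Y$ with constant scalar coefficients.
\item[(H5)] $\tr|\Delta(q(\mbf Y))-\tr q(\mbf Y)|^2\to0$ for every such $q$.
\end{enumerate}

\begin{corollary}\label{limit}
Assume (H3) and (H4). Assume either (H2), or that the pseudo-variances are real and $\mbf Y$ is closed under transpose. Then $\Phi_N$ and $\PP$ converge on the $\Delta$-polynomials in the Wigner matrices and $\mbf Y$, and $Z$ converges to a Gaussian process.

Under (H2)--(H5), the limits $\Phi,\Phi^{(2)}$ satisfy the orthogonality relations, formula \eqref{scalar}, and, for all such $\Delta$-polynomials $a,b,c$,
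$$\Phi^{(2)}\big(\Delta(a)\Delta(b),c\big)=\Phi(b)\Phi^{(2)}(a,c)+\Phi(a)\Phi^{(2)}(b,c).$$
In particular the theorem of \cite{Male} holds without (H1).
\end{corollary}

\begin{remark}
If $\theta\notin\mathbb R$, Theorem \ref{main} still applies but the covariance may have no limit. Let $Y$ be the cyclic shift, $Y(i+1,i)=1$. Then $\PP(XY,XY)\to\theta$, while $Y^t$ gives $\bar\theta$. Alternating between $Y$ and $Y^t$ with the parity of $N$ preserves (H3) and (H4) for the pair $\{Y,Y^t\}$. A related first-order effect appears in \cite{Au}.
\end{remark}

We turn to linear spectral statistics. Let $X\in\mbf X$ and $Y\in\mcal B$ be Hermitian. Set $S(i,j)=\E|X(i,j)|^2$ and $\eta(A)=\mathrm{diag}_i\big(\sum_jS(i,j)A(j,j)\big)$. Let $T$ have zero diagonal, and for $i\ne j$ set
\begin{gather*}
T(i,j)=\E[X(i,j)^2],\qquad \gamma_{ij}=\E\big[|X(i,j)|^2X(i,j)\big],\\
\kappa_{ij}=\E|X(i,j)|^4-2S(i,j)^2-|T(i,j)|^2.
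\end{gather*}
For $z\notin\mathbb R$, the Dyson equation $M=(z-Y-\eta(M))^{-1}$ has a unique solution $M(z)$ with $\Im M(z)/\Im z<0$ \cite{HRS}. Moreover $M(z)=\int(z-x)^{-1}\nu(dx)$, where $\nu$ is a positive matrix-valued measure of total mass $I$, supported in an interval independent of $N$ \cite[Proposition 2.1]{AEK}. With $M=M(z)$ and $M'=M(z')$, define
\begin{align}
\Psi_N(z,z')={}&\sum_{k\ge1}\frac1k\Big(\Tr\big[(S(M\circ M'^t))^k\big]+\Tr\big[(T(M\circ M'))^k\big]\Big)\nonumber\\
&+\frac12\sum_{i\ne j}\kappa_{ij}M_{ii}M_{jj}M'_{ii}M'_{jj}\label{psi}\\
&+\sum_{i\ne j}\gamma_{ij}\big(M_{ii}M_{jj}M'_{ji}+M'_{ii}M'_{jj}M_{ji}\big).\nonumber
\end{align}
The series is a determination of $-\log\det(I-S(M\circ M'^t))-\log\det(I-T(M\circ M'))$. Determinants of this kind occur for Gram matrices in \cite{HLN}.

\begin{theorem}\label{stieltjes}
\begin{enumerate}
\item Let $h_1,\dots,h_n\in\mcal A$ be Hermitian, and let $f_1,\dots,f_n$ be real $C^2$ functions with bounded first and second derivatives. The vector $(Z(f_r(h_r)))_r$ has bounded covariance. It converges in law to a Gaussian vector along every subsequence on which its covariance converges.
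\item The series in \eqref{psi} converges for $z,z'\notin\mathbb R$. Locally uniformly in these variables,
$$\PP\big((z-X-Y)^{-1},(z'-X-Y)^{-1}\big)-\partial_z\partial_{z'}\Psi_N(z,z')\longrightarrow0 .$$
\end{enumerate}
\end{theorem}

\begin{example}
Let $X$ be a Wigner matrix with $\E|x_{12}|^2=1$, $\E x_{11}^2=\sigma_0^2$ and $\theta\in\mathbb R$. Put $u=\tr[\Delta(M)\Delta(M')]$. Evaluating \eqref{psi} term by term gives, up to $o(1)$,
\begin{multline*}
-\log(1-\tr MM')-\log(1-\theta\tr MM'^t)\\+(\sigma_0^2-1-\theta)u+\tfrac12(\E|x_{12}|^4-2-\theta^2)u^2 .
\end{multline*}
The setting of \cite{JL,DF} is that of a diagonal $Y$, for which the three traces coincide.
\end{example}

\section{Preliminaries on $\Delta$-polynomials and proof of (iii)}

This section uses concentration only.
\begin{itemize}
\item Lemmas \ref{norm} and \ref{bessel} bound a $\Delta$-polynomial and its sensitivity to the entries.
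\item Proposition \ref{conc} contains the Leibniz rule.
\item Lemma \ref{freeze} replaces random diagonal coefficients by deterministic ones.
\end{itemize}

A \emph{site} is a set $e=\{i,j\}$, possibly with $i=j$. For a function $F$ of $\mbf X$, let $F^e$ be its value after the entries at $e$ are resampled independently, and let $\delta_eF=F^e-F$. By \cite[Theorem 2]{BBLM} and Jensen's inequality, for real $F$ and $p\ge2$,
\begin{equation}\label{ES}
\|(F-\E F)_+\|_{L^p}\le C_p\Big\|\Big(\sum_e(F-F^e)_+^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
Thus, for complex $F$, the bound $\sum_e|\delta_eF|^2\prec t_N^2$ implies $F-\E F\prec t_N$. The moment assumption gives $\zeta:=\sqrt N\max_{e,X}\|\delta_eX\|_2\prec1$.

The map $\Delta$ is a contraction for our three norms. Hence every $a\in\mcal A$ is a finite sum of terms $\Lambda(X_1,\dots,X_k)$, with $X_r\in\mbf X$ and $\Lambda$ a deterministic multilinear map such that
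\begin{equation}\label{multi}
\|\Lambda(H_1,\dots,H_k)\|_\bullet\le C\|H_r\|_\bullet\prod_{s\ne r}\|H_s\|
\end{equation}
for each $r$ and each of the three norms $\|\cdot\|_\bullet$.

\begin{lemma}\label{norm}
For $a\in\mcal A$, every moment of $\|a\|$ is bounded in $N$. There is $\lambda$ such that $\mathbb P(\|a\|>\lambda)=O(N^{-D})$ for all $D$.
\end{lemma}

\begin{proof}
It suffices to treat $a=X\in\mbf X$. Lata\l a \cite{Lat} bounds the expected norm of a matrix with independent centered entries $\xi_{ij}$ by a constant times
$$\max_i\Big(\sum_j\E\xi_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E\xi_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E\xi_{ij}^4\Big)^{1/4}.$$
Applied to the real and imaginary parts of the two triangles of $X$, this gives $\E\|X\|\le C$. Choose unit vectors with $\|X\|=\langle u,Xv\rangle$. Then
$$\sum_e(\|X\|-\|X^e\|)_+^2\le\sum_e|\langle u,\delta_eXv\rangle|^2\le2\zeta^2/N.$$
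By \eqref{ES}, $(\|X\|-C)_+\prec N^{-1/2}$, which proves both claims.
\end{proof}

In particular, the relation $\equiv$ on $\mcal A$ is compatible with products, with $\Delta$ and with $\E$.

\begin{lemma}\label{bessel}
For $a\in\mcal A$ there is a random variable $\rho\prec1$ such that, simultaneously for all matrices $B$,
$$\sum_e|\Tr(\delta_ea\,B)|^2\le\rho^2N^{-1}\|B\|_2^2.$$
\end{lemma}

\begin{proof}
By duality, we need $\|\sum_ec_e\delta_ea\|_2\le\rho N^{-1/2}\|c\|_{\ell^2}$ for all scalars $(c_e)$. Multilinearity writes $\delta_ea$ as a finite sum of terms $\Lambda'(H_{1,e},\dots,H_{s,e})$ with $s\ge1$. Here each $H_{r,e}$ is some $\delta_eX$. The random map $\Lambda'$ does not depend on $e$, and satisfies \eqref{multi} with a constant $C'\prec1$. If $s=1$, the bound follows from linearity, because the $H_{1,e}$ have disjoint supports.

Let $s\ge2$. Split the sites into $N$ classes according to $i+j$ modulo $N$. The sites of one class $\mcal M$ are disjoint subsets of $\{1,\dots,N\}$. With independent uniform signs $\epsilon_{r,e}$, and all sums over $e\in\mcal M$,
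\begin{multline*}
\sum c_e\Lambda'(H_{1,e},\dots,H_{s,e})\\
=\E_\epsilon\Lambda'\Big(\sum c_e\epsilon_{2,e}\cdots\epsilon_{s,e}H_{1,e},\sum\epsilon_{2,e}H_{2,e},\dots,\sum\epsilon_{s,e}H_{s,e}\Big).
\end{multline*}
The first argument has Hilbert--Schmidt norm at most $\zeta N^{-1/2}\|c\|_{\ell^2(\mcal M)}$. The others are block diagonal, with operator norm at most $\zeta N^{-1/2}$. Summing over the classes by Cauchy--Schwarz gives the bound $C'\zeta^sN^{(1-s)/2}\|c\|_{\ell^2}$, which suffices.
\end{proof}

\begin{proposition}\label{conc}
Let $a\in\mcal A$ and $d,d'\in\mcal D$, and write $\mathring d=d-\E d$.
\begin{enumerate}
\item $Z(aB)\prec N^{-1/2}\|B\|_2$, uniformly in deterministic $B$. In particular, $aB\simeq0$ if $B\equiv0$.
\item $\|\mathring d\|\prec N^{-1/2}$, and hence $d\equiv\E d$.
\item $\mathring d\,\mathring d'\simeq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 follows from \eqref{ES} and Lemma \ref{bessel}. Taking $B=E_{ii}$ gives item 2. For item 3, write
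$$\delta_e\Tr(\mathring d\mathring d')=\Tr(\delta_ed\,\mathring d')+\Tr(\mathring d\,\delta_ed')+\Tr(\delta_ed\,\delta_ed').$$
For the first two terms, the sum of squares over $e$ is $\prec N^{-1}$ by Lemma \ref{bessel} and item 2. The same lemma gives $\max_e\|\delta_ed'\|_2^2\prec N^{-1}$ and
$$\sum_e\|\delta_ed\|_2^2=\sum_i\sum_e|\Tr(\delta_ed\,E_{ii})|^2\prec1.$$
So the third term obeys the same bound, and \eqref{ES} concludes.
\end{proof}

Item 3 says that $\Delta(a)\Delta(b)\simeq a\,\E[\Delta(b)]+\E[\Delta(a)]\,b$. Since $Z(c)\prec1$ by item 1, \emph{rule (iii) is proved}, with the announced error.

\begin{lemma}\label{freeze}
Let $m=u_0d_1u_1\cdots d_ku_k$ with $u_s\in\mcal A$ and $d_s\in\mcal D$. Let $\hat m$ be obtained by \emph{freezing} the coefficients, that is, by replacing each $d_s$ by $\E d_s$. Then $\|m-\hat m\|\prec N^{-1/2}$, and
\begin{equation}\label{frozen}
m\simeq\hat m+\sum_sd_s\,\E\Delta(c_s),\qquad c_s=(u_sd_{s+1}\cdots d_ku_k)\big(u_0(\E d_1)\cdots(\E d_{s-1})u_{s-1}\big).
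\end{equation}
Moreover, every element of $\mcal A$ is $\simeq$ to an ordinary polynomial in $\mbf X\cup\mcal B$. Every element of $E_1$ is $\simeq$ to an element of $\sum_\ell\mcal P_\ell$.
\end{lemma}

\begin{proof}
Telescoping gives the norm bound, and also $\Tr(m-\hat m)=\sum_s\Tr(\mathring d_s\Delta(c_s))$. Item 3 of Proposition \ref{conc} then gives \eqref{frozen}.

We prove the last two claims for $mg$, with $g\in\Delta(\mcal B)$ arbitrary, by induction on the depth of nesting of $\Delta$ in a monomial $m$. Write $m$ as above, with $u_s\in\mbf X\cup\mcal B$ and $d_s=\Delta(b_s)$, where the $b_s$ have smaller depth. Apply \eqref{frozen} to $mg$. The term $\hat mg$ is an ordinary polynomial. Each other term has the same trace as $b_sg_s$ for some $g_s\in\Delta(\mcal B)$, so the induction hypothesis applies to it.

For $E_1$, the $b_s$ lie in $E_1$, and the $u_s$ lie in a single $\mbf X_\ell\cup\{I\}$. Hence $\hat mg$ is deterministic or belongs to $\mcal P_\ell$, and the same induction works.
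\end{proof}

\section{First-order estimates}

We introduce Wick products and expand their cumulants over diagrams. A first bound on diagrams gives freeness over the diagonal. We then compute the kernels that appear in (ii).

\subsection{Wick products and diagrams}

For $X,X'\in\mbf X$ and $A\in\mcal B$, define the \emph{contraction}
$$\eta_{X,X'}(A)=\mathrm{diag}_i\Big(\sum_j\E[X(i,j)X'(j,i)]A(j,j)\Big).$$
Its norm is at most $C\|A\|$. It vanishes if $\Delta(A)=0$, or if $X$ and $X'$ come from different families.

A \emph{word} of length $k$ is a formal product $w=A_0X_1A_1\cdots X_kA_k$, with \emph{letters} $X_r\in\mbf X$ and \emph{coefficients} $A_r\in\mcal B$. Its \emph{Wick product} is
$$W(w)=\sum_I(-1)^{|I|}w_I .$$
The sum is over the sets $I\subset\{1,\dots,k-1\}$ for which the pairs $\{r,r+1\}$, $r\in I$, are disjoint. The word $w_I$ is obtained by replacing $X_rA_rX_{r+1}$ by $\eta_{X_r,X_{r+1}}(A_r)$ for each $r\in I$. This construction commutes with transpose and adjoint.

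For a \emph{cyclic word} $w=(X_1,A_1,\dots,X_k,A_k)$ with $k\ge1$, set likewise
$$\tau(w)=\sum_I(-1)^{|I|}\Tr w_I,$$
where now $I\subset\mathbb Z/k$, and $I=\emptyset$ if $k=1$. By induction on the length, an ordinary polynomial is a sum of Wick products, and its trace is a constant plus a sum of variables $\tau(w)$.

\begin{definition}
Consider $n$ cyclic words, with $m$ letters in total. A \emph{diagram} is a partition of the letters into blocks of size at least $2$, together with the following orientations. Each block $\beta$ has two vertices $u_\beta,v_\beta$, called \emph{partners}. Its first letter goes from $u_\beta$ to $v_\beta$. Each of its other letters goes either the same way (\emph{parallel}) or the opposite way (\emph{antiparallel}).

The \emph{graph} of the diagram has these vertices and one edge for each coefficient. The edge $A_r$ goes from the end of $X_r$ to the start of $X_{r+1}$. The vertices of $\beta$ thus have degree $|\beta|$. A \emph{leaf} is a loop at a vertex of degree $2$. The diagram is \emph{linked} if its blocks connect the $n$ words.
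\end{definition}

For $i\ne j$, let $N^{-|\beta|/2}h_\beta(i,j)$ be the joint cumulant of the entries of the letters of $\beta$, when $u_\beta,v_\beta$ carry the indices $i,j$. For $i=j$ all orientations describe the same entries. We then use this definition for one orientation only, namely the antiparallel one if $|\beta|=2$ and the fully parallel one otherwise. For the other orientations we set $h_\beta(i,i)=0$. In all cases $|h_\beta|\le C$. The \emph{value} of a diagram is
$$N^{-m/2}\sum_\phi\prod_\beta h_\beta\big(\phi(u_\beta),\phi(v_\beta)\big)\prod_{\text{edges }A:\,u\to v}A\big(\phi(u),\phi(v)\big),$$
where $\phi$ runs over all maps from the vertices to $\{1,\dots,N\}$.

A joint cumulant of products is the sum, over the partitions of the factors that connect the products, of the products of the cumulants of the blocks \cite{LS}. A cumulant of entries vanishes unless there are at least two entries and all lie at the same site. Hence the joint cumulant of the traces of the words is the sum of the values of the linked diagrams.

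The edge $A_r$ is a leaf exactly when $\{X_r,X_{r+1}\}$ is an antiparallel block. Summing over its vertex then produces $\eta_{X_r,X_{r+1}}(A_r)$. Replacing $w$ by $w_I$ therefore selects the diagrams in which every $A_r$, $r\in I$, is a leaf. Two consecutive edges are both leaves only if they form a word of length $2$ that is linked to no other word. Inclusion--exclusion now gives the following.

\begin{lemma}\label{expansion}
For $n\ge2$, the joint cumulant of $\tau(w_1),\dots,\tau(w_n)$ is the sum of the values of the linked diagrams without leaves. For words of positive length and deterministic $B,B'$, the expectations $\E\Tr[W(w)B]$ and $\E\Tr[W(w)BW(w')B']$ are sums over the diagrams on one cyclic word in which only the edges containing $B$ or $B'$ may be leaves.
\end{lemma}

\begin{lemma}\label{graph}
Let $G$ be a connected graph with $m$ edges and all degrees at least $2$, other than a single loop. Put a matrix of norm at most $1$ on each edge, and let
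$$\Sigma(G)=\sum_\phi\prod_{A:\,u\to v}|A(\phi(u),\phi(v))|.$$
Then $\Sigma(G)\le N^{m/2}$. Moreover $\Sigma(G)\le N^{(m-1)/2}$, unless $G$ is a cycle, a vertex with two loops, or a path with one loop at each end.
\end{lemma}

\begin{proof}
Let $v\le m$ be the number of vertices. Entries have modulus at most $1$, so deleting edges can only increase $\Sigma$. Absolute row and column sums are at most $\sqrt N$. Keeping a spanning tree and summing its pendant vertices one at a time gives
\begin{equation}\label{tree}
\Sigma(G)\le N^{(v+1)/2}.
\end{equation}
Suppose that $G$ contains a cycle of length $q\ge2$. Keep a connected spanning subgraph with only this cycle. The sum along the cycle is at most the product of $q$ Hilbert--Schmidt norms, hence at most $N^{q/2}$. This gives $\Sigma(G)\le N^{v/2}$.

If $m=v$, then $G$ is a cycle and the second bound applies. If $m\ge v+2$, use \eqref{tree}. If $m=v+1$, then \eqref{tree} gives $N^{m/2}$, and the second bound gives $N^{(m-1)/2}$ unless $G$ is a tree with two loops added. Each pendant vertex of that tree must carry a loop, which leaves the two stated shapes.
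\end{proof}

\begin{lemma}\label{bounded}
Suppose that a linked diagram has at least two words, or at most one leaf. Then its value is bounded by a constant times the product of the norms of its coefficients.
\end{lemma}

\begin{proof}
If there is no leaf, apply Lemma \ref{graph} to each component of the graph. Suppose that $A_r$ is a leaf. Its word has letters other than $X_r,X_{r+1}$, since otherwise the diagram would be a single word with two leaves. Remove these two letters and merge the three edges into $A_{r-1}\eta_{X_r,X_{r+1}}(A_r)A_{r+1}$. The value is unchanged, and the diagram is still linked. Only the merged edge can be a new leaf. We conclude by induction on the number of letters.
\end{proof}

\subsection{Freeness over the diagonal}\label{elementary}

For a word of positive length, Lemmas \ref{expansion} and \ref{bounded} give $|\E\Tr[W(w)B]|\le C\|B\|$, that is, $\|\E W(w)\|_1\le C$. By Proposition \ref{conc},
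\begin{equation}\label{wickzero}
\Delta(W(w))\equiv\Delta(\E W(w))\equiv0 .
\end{equation}

An \emph{elementary factor} of label $\ell\ge1$ is a Wick product of positive length, with letters in $\mbf X_\ell$ and diagonal coefficients. An elementary factor of label $0$ is an element of $\mcal B$ with zero diagonal.

Let $a\in\mcal A_\ell$ with $\Delta(a)=0$. Fix an expression of $a$ as a polynomial in $\mbf X_\ell$ and $\mcal D$, and freeze it. We can write
\begin{equation}\label{part}
\hat a=g+p,\qquad g\in\Delta(\mcal B),\quad p\text{ a sum of elementary factors of label }\ell .
\end{equation}
We call $p$, with this decomposition, the \emph{elementary part} of $a$. By \eqref{wickzero}, $0=\Delta(a)\equiv\Delta(\hat a)\equiv g$. Thus $g\equiv0$ and $a\equiv p$.

Consider a product of at least two elementary factors in which consecutive labels differ. Every contraction between letters of different factors vanishes: either the letters come from different families, or the coefficient between them has zero diagonal. The product is therefore the Wick product of the concatenated word. By \eqref{wickzero},
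\begin{equation}\label{first}
\Delta(a_1\cdots a_n)\equiv0\qquad\text{for every reduced tuple.}
\end{equation}
This proves the first-order condition of Definition \ref{free}.

\subsection{Computation of the kernels}

For elementary factors of label $0$, set $\tilde K=K$. For $p=W(g_0X_1g_1\cdots X_kg_k)$ and $q=W(g_0'X_1'g_1'\cdots X'_{k'}g'_{k'})$, set $\tilde K(p,q)=0$ if $k\ne k'$, and otherwise
$$\tilde K(p,q)=(g_0\bar g_0')K(X_1,X_1')(g_1\bar g_1')\cdots K(X_k,X_k')(g_k\bar g_k').$$
The entries of this matrix are $O(1/N)$. We extend $\tilde K$ additively to elementary parts.

\begin{lemma}\label{kernel}
Let $a,b\in\mcal A_\ell$ have zero diagonal and elementary parts $p,q$. If $\ell=0$, then $|K(a,b)-\tilde K(p,q)|_\Sigma\prec N^{-1/2}$. If $\ell\ge1$, then $K(a,b)(i,j)-\tilde K(p,q)(i,j)\prec N^{-3/2}$ for $i\ne j$.
\end{lemma}

\begin{proof}
If $\ell=0$, then $g=\Delta(\hat a-a)$ in \eqref{part}. Hence $\|a-p\|\prec N^{-1/2}$, and likewise for $b$, which proves the claim. Now let $\ell\ge1$ and fix $i\ne j$.

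\emph{Step 1: off-diagonal entries.} Let $g_0,\dots,g_k$ be random diagonal matrices with $\|g_r\|\prec t_r$. Assume that the sites containing $i$ are independent of the collection formed by the $g_r$ and all other sites. We claim that
\begin{equation}\label{offdiag}
(g_0X_1g_1\cdots X_kg_k)(i,j)\prec N^{-1/2}t_0\cdots t_k .
\end{equation}
Let $X^{[i]}$ be $X$ with row and column $i$ set to zero. Cutting each path from $i$ to $j$ at its last visit to $i$ writes the entry as
$$\sum_{r=0}^{k-1}(g_0X_1\cdots X_rg_r)(i,i)\sum_{l\ne i}X_{r+1}(i,l)\,\big(g_{r+1}X^{[i]}_{r+2}\cdots X_k^{[i]}g_k\big)(l,j).$$
Conditionally on the $g_r$ and the other sites, the inner sum has independent centered terms. By the Marcinkiewicz--Zygmund inequality, its conditional $L^p$ norm is at most $C_pN^{-1/2}\|g_{r+1}X^{[i]}_{r+2}\cdots g_k\|$. This proves \eqref{offdiag}.

\emph{Step 2: $a(i,j)-p(i,j)\prec N^{-1}$.} We have $p(i,j)=\hat a(i,j)$. Expand $a-\hat a$ by writing each coefficient as $\E d+\mathring d$. Terms with two or more centered coefficients have norm $\prec N^{-1}$. The others are of the form $u\mathring dv$, where $u,v$ are monomials with deterministic diagonal coefficients.

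Let $d'$ be the value of $d$ after resampling all sites that contain $i$. Then \eqref{offdiag} gives $(u(d'-\E d)v)(i,j)\prec N^{-1}$. It remains to bound
$$\sum_lu(i,l)\,(d-d')(l,l)\,v(l,j).$$
The terms $l\in\{i,j\}$ are $\prec N^{-1}$, by \eqref{offdiag} and $\|d-d'\|\prec N^{-1/2}$. The sum of the others is bounded by $\|d-d'\|_1\max_{l\ne i,j}|u(i,l)v(l,j)|$, and this maximum is $\prec N^{-1}$. The resampling changes each $X$ by a matrix of rank at most $2$, so \eqref{multi} gives $\|d-d'\|_1\prec1$. This completes the step.

Since $p(i,j)$ and $q(i,j)$ are $\prec N^{-1/2}$, it follows that $K(a,b)(i,j)-K(p,q)(i,j)\prec N^{-3/2}$.

\emph{Step 3: elementary factors.} For single factors $p,q$, expand $K(p,q)(i,j)=\E\Tr[pE_{jj}q^*E_{ii}]$ by Lemma \ref{expansion}. There are $m=k+k'$ edges. Call the two that contain $E_{ii}$ and $E_{jj}$ \emph{marked}.

All coefficients are diagonal, so $\phi$ must be constant on components. The marked edges force the values $i$ and $j$, so they must lie in different components. Each of the $c$ other components has at least two edges, as it is not a leaf. The value is therefore $O(N^{c-m/2})$, with $2c\le m-2$. It is $O(N^{-3/2})$ unless both marked edges are leaves and every other component has exactly two edges.

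In that case $X_k$ and $X_{k'}'^*$ form an antiparallel pair. Consider the vertex of this pair that does not carry $E_{jj}$. If it meets the other marked edge, that edge is a loop and both words are exhausted. If not, it carries two distinct edges, which make up its component. Their other ends meet at a vertex of degree $2$, so $X_{k-1}$ and $X_{k'-1}'^*$ also form an antiparallel pair. Continuing, we find that $k=k'$ and that there is a single such diagram. Its value is $\tilde K(p,q)(i,j)$.
\end{proof}

\section{Second-order estimates: proof of Theorem \ref{main}}

\begin{enumerate}
\item Section \ref{cyclic} computes the cumulants of the $\tau(w)$ and proves item 1.
\item Section \ref{alternating} proves item 2 and rule (ii).
\item Section \ref{third} completes rule (i) and proves the criterion on $\mu_N$.
\item Section \ref{wigner} derives Corollary \ref{limit}.
\end{enumerate}

\subsection{Cumulants of cyclic Wick products}\label{cyclic}

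The \emph{readings} of a cyclic word $(X_1,A_1,\dots,X_k,A_k)$ are its $2k$ dihedral images that start with a letter. We write $\Cov(\xi,\xi')=\E[(\xi-\E\xi)\overline{(\xi'-\E\xi')}]$, and $\kappa_4$ for the fourth joint cumulant.

\begin{proposition}\label{cov}
The joint cumulants of order $n\ge3$ of the variables $\tau(w)$ are $O(N^{-1/2})$. For cyclic words $w,w'$ of lengths $k\ge k'$,
\begin{equation}\label{covformula}
\Cov(\tau(w),\tau(w'))=\delta_{kk'}\sum_{w''\text{ reading of }w'}\mcal S(w,w'')+\mcal R_{kk'}+O(N^{-1/2}).
\end{equation}
Here $\mcal R_{kk'}=0$ for $k\ge3$, and
\begin{align*}
\mcal R_{11}&=-\sum_i\E\big[X_1(i,i)\bar X_1'(i,i)\big]A_1(i,i)\bar A_1'(i,i),\\
\mcal R_{21}&=\sum_{w''}\sum_{i\ne j}\E\big[X_1(i,j)X_2(j,i)\bar X_1''(i,j)\big]A_1(j,j)A_2(i,i)\bar A_1''(j,i),\\
\mcal R_{22}&=\sum_{w''}\sum_{i\ne j}\kappa_4\big(X_1(i,j),X_2(j,i),\bar X_1''(i,j),\bar X_2''(j,i)\big)\\
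&\hspace{3.5cm}\times A_1(j,j)A_2(i,i)\bar A_1''(j,j)\bar A_2''(i,i).
\end{align*}
In $\mcal R_{21}$, $w''$ runs over the two readings of $w'$. In $\mcal R_{22}$ it runs over the two readings that are rotations.
\end{proposition}

\begin{proof}
By Lemma \ref{expansion}, we must examine linked diagrams without leaves on $n\ge2$ words. Call a diagram \emph{negligible} if its value is $O(N^{-1/2})$. By Lemma \ref{graph}, we may assume that each component of the graph has one of the three exceptional shapes. Then blocks have size at most $4$. A vertex of degree $4$ carries two loops, and a vertex of degree $3$ carries one. Note that a loop lies between two distinct, consecutive letters of one block, with opposite orientations.

\emph{A block of size $4$.} All edges at its vertices are loops, so the block is a union of words of even length. As the diagram is linked, it consists of two words of length $2$. The two such diagrams give $\mcal R_{22}$.

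\emph{A block $\beta$ of size $3$.} Let $A,A'$ be its two loops. Together with the block, they act as a deterministic matrix of the form
$$U(i,j)=N^{-3/2}h_\beta(i,j)A(i,i)A'(j,j),$$
or its transpose. We have $\|U\|\le\|U\|_2=O(N^{-1/2})$. The two pairs of letters around the loops share one letter or both.

If they share one, the three letters are consecutive. Their word has other letters, because the diagram is linked. Replace the three letters and the two loops by $U$, and merge $U$ with the neighbouring coefficients. By Lemma \ref{bounded}, the diagram is negligible.

If they share both, these two letters form a whole word. Delete it, and replace the third letter by $U$. If the word of the third letter has other letters, we obtain a linked diagram with at most one leaf, which is negligible by Lemma \ref{bounded}. Otherwise $n=2$, the lengths are $2$ and $1$, and the two such diagrams give $\mcal R_{21}$.

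\emph{All blocks of size $2$.} The components are now cycles of length at least $2$. Suppose that one has length $q\ge3$. A vertex has only one partner, so some edge $A$ of this cycle joins two vertices that are not partners. Fix all other indices, and sum over the indices $j,l$ of these two vertices. Up to transposes, this sum is
$$\sum_{j,l}A'(i,j)\,\alpha(j)\,A(j,l)\,\alpha'(l)\,A''(l,i'),$$
where the bounded functions $\alpha,\alpha'$ come from the weights of the two blocks. It is an entry of a product of bounded matrices, hence $O(1)$. What remains of the cycle is a path with $q-2$ vertices. As in \eqref{tree}, its absolute sum is $O(N^{(q-1)/2})$. Bounding the other components by Lemma \ref{graph}, we see that the diagram is negligible.

Suppose finally that all cycles have length $2$. Take a block $\{X_r,X'_s\}$ that joins two words. After reading the second word backwards if necessary, these two letters are parallel. The edges $A_r$ and $A'_s$ start at the same vertex, so they also end at the same vertex. Hence $\{X_{r+1},X'_{s+1}\}$ is a parallel block too. Iterating, the two words have equal length and are entirely paired with each other. Thus $n=2$, and there is one such diagram for each reading $w''$.

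Since $\overline{\tau(w')}=\tau(\bar w')$, the value of this diagram is $\mcal S(w,w'')$, except that the diagonals of the $K(X_r,X_r'')$ are erased when $w''$ is a rotation. For $k=1$ the difference is $\mcal R_{11}$. For $k\ge2$ it is $O(1/N)$ by \eqref{trbound}: an erased diagonal has $|\cdot|_\Sigma=O(1/N)$, and the kernel of another letter has $|\cdot|_\infty=O(1/N)$.
\end{proof}

By Lemma \ref{freeze}, each $Z(a)$ is a finite sum of variables $\tau(w)-\E\tau(w)$, plus an error $\prec N^{-1/2}$. All these variables are $\prec1$, and cumulants are polynomials in moments. So Lemma \ref{bounded} and Proposition \ref{cov} prove item 1 of Theorem \ref{main}.

\subsection{Cyclically reduced products and proof of (ii)}\label{alternating}

\begin{lemma}\label{replace}
If $(a_1,\dots,a_n)$ is cyclically reduced, with elementary parts $p_1,\dots,p_n$, then $a_1\cdots a_n\simeq p_1\cdots p_n$.
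\end{lemma}

\begin{proof}
Freeze the coefficients of $a_1$, then those of $a_2$, and so on. By \eqref{frozen}, a coefficient $d$ in a monomial of $a_r$ contributes a term $d\,\E\Delta(c)$, where
$$c\equiv u\,a_{r+1}\cdots a_na_1\cdots a_{r-1}\,u',\qquad u,u'\in\mcal A_{\ell_r}.$$
Split $u$ and $u'$ into diagonal and off-diagonal parts, and absorb the diagonal parts into the neighbouring factors. Since the tuple is cyclically reduced, this gives four products of reduced tuples. Hence $\E\Delta(c)\equiv0$ by \eqref{first}, and $d\,\E\Delta(c)\simeq0$ by item 1 of Proposition \ref{conc}.

Thus $a_1\cdots a_n\simeq\hat a_1\cdots\hat a_n$. The same item removes the deterministic terms $g\equiv0$ of \eqref{part}.
\end{proof}

Let $p_1,\dots,p_n$ be elementary factors whose labels alternate cyclically. As in Section \ref{elementary}, contractions across the ends of the factors vanish. So $\Tr(p_1\cdots p_n)=\tau(w)$, where $w$ is the concatenated cyclic word. Each coefficient of $w$ is of one of three kinds:
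\begin{enumerate}
\item[(a)] diagonal and inside a factor, between letters with the same label;
\item[(b)] diagonal, between letters with different labels;
\item[(c)] of the form $gBg'$, with $B$ a factor of label $0$, and so of zero diagonal.
\end{enumerate}
At least one coefficient is of kind (b) or (c), and we call such a word \emph{mixed}. A word is \emph{pure} if it has diagonal coefficients and letters from one family.

Take any cyclic word, and split its coefficients into diagonal and off-diagonal parts. This writes $\tau(w)$ as a sum over pure and mixed words. A pure word gives the trace of an element of some $\mcal P_\ell$. A mixed word gives $\Tr(p_1\cdots p_n)$. Here $p_r$ is an elementary part of $p_r-\Delta(p_r)$, so $p_1\cdots p_n$ is $\simeq$ to an element of $E_n$ by Lemma \ref{replace}. This proves item 2 of Theorem \ref{main}.

The formulas of Proposition \ref{cov}, with the independence of the families, show the following.
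\begin{equation}\label{vanish}
\begin{array}{l}
\mcal R_{11}\text{ and }\mcal R_{22}\text{ vanish if either word is mixed;}\\
\mcal R_{21}\text{ vanishes if the word of length $2$ is mixed.}
\end{array}
\end{equation}

Let $w,w'$ be the mixed words of tuples $\mbf p,\mbf q$, with $n$ and $n'$ factors. The kernel of two letters from different families is zero. So is the kernel of a diagonal matrix with a matrix of zero diagonal. Hence $\mcal S(w,w'')=0$ unless facing letters have the same label and facing coefficients are of the same kind.

Such a reading sends factors onto factors. It therefore exists only if $n=n'$, and corresponds to a dihedral image $\mbf q'$ of $\mbf q$ whose factors have the labels and lengths of those of $\mbf p$. Conversely, each such image gives one reading. Grouping the kernels factor by factor gives $\mcal S(w,w'')=\Tr\prod_r\tilde K(p_r,q'_r)$.

Now let $\mbf a,\mbf b$ be cyclically reduced, with elementary parts $\mbf p,\mbf q$. By Lemma \ref{replace}, \eqref{covformula}, \eqref{vanish} and additivity,
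\begin{equation}\label{tildespoke}
\PP\big(a_1\cdots a_n,(b_1\cdots b_{n'})^*\big)=\delta_{nn'}\sum_{\mbf q'}\Tr\prod_{r=1}^n\tilde K(p_r,q_r')+O(N^{-1/2+\varepsilon}),
\end{equation}
where $\mbf q'$ runs over the dihedral images of $\mbf q$ with the labels of $\mbf a$. In particular the spaces $E_n$, $n\ge2$, are asymptotically orthogonal.

It remains to replace $\tilde K(p_r,q_r')$ by $K(a_r,c_r)$, where $\mbf c$ is the corresponding image of $\mbf b$. First erase the diagonals of the $\tilde K$ of non-zero label. If at least two labels are non-zero, this costs $O(1/N)$ by \eqref{trbound}. If only one is, then $n=2$ and the other kernel has zero diagonal, so it costs nothing.

The $K(a_r,c_r)$ also have zero diagonal. Substitute them one at a time, using Lemma \ref{kernel} and \eqref{trbound}. For a non-zero label, the difference satisfies $N|\cdot|_\infty\prec N^{-1/2}$. For the label $0$ it satisfies $|\cdot|_\Sigma\prec N^{-1/2}$, and a neighbouring kernel satisfies $N|\cdot|_\infty\prec1$. All kernels have $|\cdot|_\Sigma\prec1$. The total error is thus $O(N^{-1/2+\varepsilon})$, which proves (ii).

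\subsection{Proof of (i) and of the third moment criterion}\label{third}

Distinct marginal algebras are independent, hence orthogonal. It remains to pair $E_n$, $n\ge2$, with $E_1$. By Lemmas \ref{freeze} and \ref{replace}, it suffices to pair a mixed word $w$ with a pure word $w'$.

Every term $\mcal S(w,w'')$ vanishes, because $w$ has a coefficient of kind (b) or (c). By \eqref{vanish}, only $\mcal R_{21}$ can survive, with $w'$ of length $2$ and $w$ of length $1$. The latter forces $n=2$. This term is a sum of two expressions $\Tr[g(Q-\Delta(Q))g'B]$, with $g,g',B\in\mcal B$ and $Q=\E[X\circ X'\circ X'']$. It is therefore $O(\mu_N)$. This completes item 3, and proves sufficiency in item 4.

For necessity, assume that $E_1$ and $E_2$ are asymptotically orthogonal. Let $Q=\E[X\circ X'\circ X'']$ with $X,X',X''\in\mbf X_\ell$. The average of $PQ(I-P)$ over all diagonal projections $P$ is $\frac14(Q-\Delta(Q))$. So for each $N$ there are such a projection $P$ and a unitary $U$ with
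$$\Tr[PQ(I-P)U]=\|PQ(I-P)\|_1\ge\tfrac14\|Q-\Delta(Q)\|_1 .$$
The matrix $B=(I-P)UP$ has zero diagonal. Set
$$a=PX(I-P)X'^t\in E_1,\qquad b=(X''-\Delta(X''))B\in E_2 .$$
Let $\mcal I$ be the set of indices selected by $P$. Then
$$\Tr a=\sum_{i\in\mcal I,\,j\notin\mcal I}X(i,j)X'(i,j),\qquad \Tr b=\sum_{i\in\mcal I,\,j\notin\mcal I}X''(i,j)U(j,i).$$
Independence of the sites gives exactly $\PP(a,b)=\Tr[PQ(I-P)U]$. Since $b^*\in E_2$, this tends to $0$. As $\|\Delta(Q)\|_1=O(N^{-1/2})$, we get $\mu_N\to0$.

For a Wigner matrix, $N^{3/2}Q$ is a fixed linear combination of $I$, $V$ and $V^t$, where $V(i,j)=1_{i<j}$. Repeated halving of $\{1,\dots,N\}$ decomposes $V$ into all-ones rectangles, in $\lceil\log_2N\rceil$ generations. An $r\times s$ rectangle has trace norm $\sqrt{rs}\le(r+s)/2$, so each generation contributes at most $N/2$. Hence $\mu_N=O(N^{-1/2}\log N)$, and Theorem \ref{main} is proved. \qed

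\subsection{Proof of Corollary \ref{limit}}\label{wigner}

Let $\mcal C$ be the set of $B\in\mcal B$ such that $\tr|B-q(\mbf Y)|^2\to0$ for some $q$ as in (H4). It is a $*$-algebra, stable under $\Delta$, on which $\tr$ converges. It contains the convergent scalar sequences, and it is closed under transpose if $\mbf Y$ is. For a Wigner matrix with $\E|x_{12}|^2=\sigma^2$, we have $\eta_{X,X}(A)=\sigma^2\tr(A)I+O(1/N)$ in norm. So contractions preserve $\mcal C$.

Let $\mcal A_{\mcal C}$ be the $\Delta$-stable algebra generated by $\mcal C$ and the Wigner matrices. Consider those $a\in\mcal A$ that are $\equiv$ to an ordinary polynomial in $\mcal C$ and the Wigner matrices. They form an algebra. By Wick expansion and \eqref{wickzero}, each of them satisfies $\Delta(a)\equiv\Delta(B)$ for some $B\in\mcal C$. This algebra is thus stable under $\Delta$, and contains $\mcal A_{\mcal C}$. It follows that $\E\Delta(a)\in\mcal C$ for all $a\in\mcal A_{\mcal C}$. In particular $\Phi_N$ converges on $\mcal A_{\mcal C}$, and the reductions of the previous sections only produce coefficients in $\mcal C$.

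Let $J$ be the matrix with all entries $1/N$. Then $K(X,X)=\sigma^2J+\alpha I/N$ and $K(X,X^t)=\theta J+\alpha'I/N$, for constants $\alpha,\alpha'$. Moreover
\begin{equation}\label{JKJ}
JK(A,A')J=\tr(AA'^*)J\qquad(A,A'\in\mcal B).
\end{equation}
We know that $\mcal R_{21}\to0$. Up to $o(1)$, the other terms of \eqref{covformula} are polynomials in $\tr(AA'^*)$, $\theta\tr(A\bar A')$ and $\tr[\Delta(A)\Delta(A')^*]$, with $A,A'\in\mcal C$. So $\PP$ converges on $\mcal A_{\mcal C}$. The limit of $Z$ is Gaussian by item 1 of Theorem \ref{main}.

Assume now (H2) and (H5). Every diagonal $g\in\mcal C$ satisfies $\tr|g-\tr g|^2\to0$. Since $\Delta(a)\equiv\E\Delta(a)$, all diagonals in $\mcal A_{\mcal C}$ are asymptotically scalar, and \eqref{first} becomes ordinary freeness.

In \eqref{tildespoke}, the terms $\alpha I/N$ and $\alpha'I/N$ are negligible. Indeed, a mixed word has at least two letters, or else its only coefficient has zero diagonal. So the reversed images disappear. By \eqref{JKJ} and (H5), each diagonal coefficient of an elementary factor can then be replaced by its normalized trace, at a cost $o(1)$. The kernels of non-zero label become multiples of $J$. The trace of the product thus factorizes as the product over $r$ of
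$$\frac1N\sum_{i,j}\tilde K(p_r,q'_r)(i,j)=\Phi_N(a_rc_r^*)+o(1),$$
where we used Lemma \ref{kernel}. Rotations that do not preserve the labels contribute zero to \eqref{scalar}, by \eqref{first}. This proves \eqref{scalar}.

Finally, write $\E\Delta(b)=\Phi(b)I+g$ with $\tr|g|^2\to0$. Both $g$ and $(-1)^Ng$ belong to $\mcal C$. Hence $\PP(ag,c)$ and $(-1)^N\PP(ag,c)$ both converge, and their limit must be $0$. The same argument applies to $\E\Delta(a)$, so (iii) gives the scalar Leibniz rule. \qed

\section{Linear spectral statistics: proof of Theorem \ref{stieltjes}}

We pass from polynomials to smooth functions through a variance bound, a method used for instance in \cite{AZ}. We then sum Proposition \ref{cov} over the length of the words.

\subsection{Smooth functions}

\begin{lemma}\label{variance}
For Hermitian $h\in\mcal A$ and $f\in C^2(\mathbb R)$,
$$\Var\Tr f(h)\le C_h(\|f'\|_\infty+\|f''\|_\infty)^2.$$
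\end{lemma}

\begin{proof}
We may take $f$ real, with $\|f'\|_\infty+\|f''\|_\infty=1$. Let $x=(x_e)$ list the real and imaginary parts of the entries of $\mbf X$, grouped by site. View $h=\frac12(h+h^*)$ as a Hermitian-valued polynomial of $x$, and set $F=\Tr f(h)$. Its derivative in a direction $y$ is $\Tr(f'(h)Dh[y])$.

Let $x^{0,e}$ be $x$ with $x_e$ set to zero. Let $\rho=C(1+\max_X\|X\|)^C$, with $C$ large. By \eqref{multi}, $|\nabla F(x)|\le\rho\sqrt N$. For $y$ supported on the site $e$, and for two points $x',x''$ of the segment from $x^{0,e}$ to $x$, the derivatives of $F$ at $x'$ and $x''$ differ by at most
$$\|f'(h(x'))-f'(h(x''))\|_2\,\|Dh(x')[y]\|_2+\|Dh(x')[y]-Dh(x'')[y]\|_1 .$$
We have $\|f'(A)-f'(A')\|_2\le\|A-A'\|_2$ for Hermitian matrices, and a matrix supported on a site has rank at most $2$. So \eqref{multi} shows that $\nabla_eF$ is $\rho$-Lipschitz on this segment. Consequently
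$$|F(x)-F(x^{0,e})|\le|x_e||\nabla_eF(x^{0,e})|+\rho|x_e|^2,\qquad |\nabla_eF(x^{0,e})|\le|\nabla_eF(x)|+\rho|x_e|.$$
The Efron--Stein inequality and the independence of $x_e$ and $x^{0,e}$ give
\begin{align*}
\Var F&\le\sum_e\E|F(x)-F(x^{0,e})|^2\\
&\le\frac CN\,\E\Big[|\nabla F(x)|^2+\rho^2\sum_e|x_e|^2\Big]+2\sum_e\E[\rho^2|x_e|^4].
\end{align*}
This is bounded, by Lemma \ref{norm} and Cauchy--Schwarz.
\end{proof}

Take $\lambda$ from Lemma \ref{norm}, and a smooth cutoff $\chi$ equal to $1$ on $[-\lambda,\lambda]$ and supported in $[-\lambda-1,\lambda+1]$. Let $f$ be as in the theorem, and let $q$ be a polynomial. The traces of $(f-q)(h)$ and $(\chi(f-q))(h)$ differ only when $\|h\|>\lambda$, so their difference tends to $0$ in $L^2$. Hence
\begin{equation}\label{approx}
\limsup_N\Var\Tr(f-q)(h)\le C\|f-q\|^2_{C^2[-\lambda-1,\lambda+1]} .
\end{equation}
Let $\xi$ be a real linear combination of the $Z(f_r(h_r))$. When the $f_r$ are polynomials, Theorem \ref{main} and the method of moments give $\E e^{i\xi}-e^{-\Var(\xi)/2}\to0$. By \eqref{approx} and density of polynomials in $C^2$, the same holds in general. This proves item 1.

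\subsection{The second-order Stieltjes transform}

\emph{Bounds on $\Psi_N$.} The last two sums in \eqref{psi} are bounded by polynomials in $\|M\|$ and $\|M'\|$. Indeed $\kappa_{ij}=O(N^{-2})$, $\gamma_{ij}=O(N^{-3/2})$ and $\sum_{i,j}|M_{ij}|\le N^{3/2}\|M\|$. By \eqref{trbound}, the $k$-th term of the series is at most $(C\|M\|\|M'\|)^k$. So $\Psi_N$ is analytic and uniformly bounded for $|z|,|z'|$ large.

Next let $z,z'$ lie in a compact subset of $\mathbb C\setminus\mathbb R$. There $M$ and $M^{-1}$ are uniformly bounded. As is standard for the Dyson equation, we take its imaginary part. With $V=-\Im M/\Im z$, it reads $V=M(I+\eta(V))M^*$. Let $v$ be the diagonal of $V$, let $P=M\circ\bar M$, and let $\mbf 1$ be the all-ones vector. Then
$$v=P\mbf 1+PSv.$$
Entrywise, $c\le P\mbf 1\le v\le C$ for some $c>0$. Hence $PSv\le\alpha v$ with $\alpha=1-c/C<1$, and
$$\Tr[(SP)^k]\le\frac CN\,\mbf 1^t(PS)^{k-1}P\mbf 1\le C'\alpha^{k-1}.$$
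The same holds for $P'=M'\circ\bar M'$. Recall that $S$ is symmetric and that $|T|\le S$ entrywise. Cauchy--Schwarz over closed paths therefore bounds both traces in the $k$-th term of \eqref{psi} by $(\Tr[(SP)^k]\Tr[(SP')^k])^{1/2}$. So the series converges geometrically. The functions $\Psi_N$ are analytic on $(\mathbb C\setminus\mathbb R)^2$, and locally bounded uniformly in $N$.

\emph{Expansion at infinity.} Let $h=X+Y$, and let $w_k(z)$ be the cyclic word $(X,M,\dots,X,M)$ of length $k$. As power series in $t$,
\begin{equation}\label{generating}
-\Tr\log\big(I-tXM+t^2\eta(M)M\big)=\sum_{k\ge1}\frac{t^k}k\tau(w_k(z)).
\end{equation}
To see this, apply $t\partial_t$ to the left side. We get
$$\Tr\big[(tXM-2t^2\eta(M)M)(I-tXM+t^2\eta(M)M)^{-1}\big].$$
The coefficient of $t^k$ sums over the tilings of $\mathbb Z/k$ by singletons $XM$ and pairs $-\eta(M)M$, sorted by the tile that covers a fixed position. This sum is $\tau(w_k(z))$.

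The Dyson equation gives $z-h=(I-XM+\eta(M)M)M^{-1}$. For a fixed realization and $|z|$ large, \eqref{generating} at $t=1$ therefore yields
$$\sum_{p\ge1}\frac{\Tr h^p}{p\,z^p}=\log\det(zM(z))+\sum_{k\ge1}\frac1k\tau(w_k(z)).$$
We have $M(z)=\sum_{j\ge1}M_jz^{-j}$ with $M_j\in\mcal B$. So the coefficient of $z^{-p}$ on the right is a constant plus a finite combination of variables $\tau(w)$, to which Proposition \ref{cov} applies.

The main terms of \eqref{covformula} are multilinear in the coefficients of $w$ and $\bar w'$. We may thus evaluate them at $w=w_k(z)$ and $w'=\overline{w_{k'}(z')}$, with weight $1/(kk')$, and extract coefficients afterwards.
\begin{itemize}
\item Each of the $k$ reversed readings gives $\Tr[(S(M\circ M'^t))^k]$.
\item Each of the $k$ rotations gives $\Tr[(T(M\circ M'))^k]$. For $k=1$ this is exact once $\mcal R_{11}$ is added, and for $k\ge2$ the error is $O(1/N)$.
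\item The term $\frac14\mcal R_{22}$ is the second line of \eqref{psi}.
\item The terms with $\{k,k'\}=\{1,2\}$ give the third line.
\end{itemize}
It follows that $\frac1{pq}\PP(h^p,h^q)$ equals the coefficient of $z^{-p}z'^{-q}$ in $\Psi_N$, up to $O(N^{-1/2})$.

\emph{Conclusion.} For $|z|$ large, the series $(z-x)^{-1}=\sum_px^pz^{-p-1}$ converges in $C^2[-\lambda-1,\lambda+1]$. Its tails are controlled by \eqref{approx}, and those of the expansion of $\partial_z\partial_{z'}\Psi_N$ by Cauchy's estimates. This proves item 2 for non-real $z,z'$ of large modulus. The difference in item 2 is analytic on $(\mathbb C\setminus\mathbb R)^2$. It is locally bounded uniformly in $N$, by Lemma \ref{variance} and the bounds on $\Psi_N$. Vitali's theorem extends the convergence to each of the four components. \qed

\begin{thebibliography}{99}
\bibitem{AEK} O. Ajanki, L. Erd\H{o}s, T. Kr\"uger, Stability of the matrix Dyson equation and random matrices with correlations, \emph{Probab. Theory Related Fields} 173 (2019).
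\bibitem{AZ} G. Anderson, O. Zeitouni, A CLT for a band matrix model, \emph{Probab. Theory Related Fields} 134 (2006).
\bibitem{Au} B. Au, Traffic distributions of random band matrices, arXiv:1601.02188.
\bibitem{ACDGM} B. Au, G. C\'ebron, A. Dahlqvist, F. Gabriel, C. Male, Freeness over the diagonal for large random matrices, \emph{Ann. Probab.} 49 (2021).
\bibitem{BM} Z. Bao, D. Mu\~noz George, Ultra high order cumulants and quantitative CLT for polynomials in random matrices, arXiv:2411.11341.
\bibitem{BCDF} S. Belinschi, M. Capitaine, S. Dallaporta, M. F\'evrier, Fluctuations of the Stieltjes transform of the empirical spectral distribution of selfadjoint polynomials in Wigner and deterministic diagonal matrices, arXiv:2107.10031.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Moment inequalities for functions of independent random variables, \emph{Ann. Probab.} 33 (2005).
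\bibitem{CES} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, Functional central limit theorems for Wigner matrices, arXiv:2012.13218.
\bibitem{DF} S. Dallaporta, M. F\'evrier, Fluctuations of linear spectral statistics of deformed Wigner matrices, preprint (2019).
\bibitem{DMB} M. Diaz, J. Mingo, S. Belinschi, On the global fluctuations of block Gaussian matrices, \emph{Probab. Theory Related Fields} 176 (2020).
\bibitem{EL} L. Erd\H{o}s, J. Lee, Mesoscopic eigenvalue statistics for correlated random matrices, arXiv:2607.05848.
\bibitem{HLN} W. Hachem, P. Loubaton, J. Najim, A CLT for information-theoretic statistics of Gram random matrices with a given variance profile, \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{HRS} J. W. Helton, R. Rashidi Far, R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, \emph{Int. Math. Res. Not.} (2007).
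\bibitem{JL} H. C. Ji, J. O. Lee, Gaussian fluctuations for linear spectral statistics of deformed Wigner matrices, \emph{Random Matrices Theory Appl.} 9 (2020).
\bibitem{KMS} T. Kusalik, J. Mingo, R. Speicher, Orthogonal polynomials and fluctuations of random matrices, \emph{J. Reine Angew. Math.} 604 (2007).
\bibitem{Lat} R. Lata\l a, Some estimates of norms of random matrices, \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem{LS} V. P. Leonov, A. N. Shiryaev, On a method of calculation of semi-invariants, \emph{Theory Probab. Appl.} 4 (1959).
\bibitem{Male} C. Male, Freeness over the diagonal and global fluctuations of complex Wigner matrices, arXiv:2104.06157.
\bibitem{MMPS} C. Male, J. Mingo, S. P\'ech\'e, R. Speicher, Joint global fluctuations of complex Wigner and deterministic matrices, \emph{Random Matrices Theory Appl.} 11 (2022).
\bibitem{MS06} J. Mingo, R. Speicher, Second order freeness and fluctuations of random matrices I: Gaussian and Wishart matrices and cyclic Fock spaces, \emph{J. Funct. Anal.} 235 (2006).
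\bibitem{MS12} J. Mingo, R. Speicher, Sharp bounds for sums associated to graphs of matrices, \emph{J. Funct. Anal.} 262 (2012).
\bibitem{Red} C. E. I. Redelmeier, Real second-order freeness and the asymptotic real second-order freeness of several real matrix models, \emph{Int. Math. Res. Not.} (2014).
\bibitem{Rek} J. Reker, Fluctuation moments for regular functions of Wigner matrices, \emph{Math. Phys. Anal. Geom.} 27 (2024).
\bibitem{Shl} D. Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, \emph{Int. Math. Res. Not.} (1996).
\end{thebibliography}

\end{document}
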